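\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\eop}{\qed\medskip}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\botimes}{\mathbin{\bar{\otimes}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Refl}{\operatorname{Ref}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
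\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title{1-Hyperreflexivity and Skew-Symmetric Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all spaces of Hilbert space operators with distance
constant 1. The classification of Davidson and Levene omits a family of
examples, the weighted skew-symmetric operators, and we prove that this
is the only missing building block. The new examples show that
hyperreflexivity does not imply complete hyperreflexivity. Indeed there
is one space $\cS$ such that $\cS\otimes\fM_n$ has distance constant
exactly $n$ for all $n\ge1$. The complete distance constant of every
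1-hyperreflexive space is found to within an absolute factor.
\subsection*{Keywords} distance formula, $1$-hyperreflexivity, complete
hyperreflexivity, skew-symmetric operator
\end{abstract}
\maketitle

A space of operators is hyperreflexive when the distance to it can be
estimated by testing one vector at a time. The model is Arveson's
formula for nest algebras \cite{Arv}, in which the estimate is an
equality. The theory was carried from algebras to subspaces by Loginov
and Shulman \cite{LS} and by Larson \cite{Lar}, and large classes of
examples are now available; see for instance \cite{Ber,ELT}. For von
Neumann algebras the property is tied to Kadison's similarity problem,
and a universal constant has recently been announced \cite{OAI}.

Our first subject is the class of 1-hyperreflexive spaces, those for
which
\[
 \dist(T,\cS)=\sup_{\|x\|=1}\dist(Tx,\cS x)\quad\text{for every }T.
\]
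The main theorem of Davidson and Levene \cite[Theorem~1.1]{DL} states
that all of them are assembled from nest bimodules and one-dimensional
spaces. This is not correct: the skew-symmetric $3\times3$ matrices are
a counterexample. Spaces of skew-symmetric operators were studied by
Benhida, Kli\'s-Garlicka and Ptak \cite{BKP}, who bounded the distance
constant by 3. The constant is in fact 1, and it remains 1 when skew
symmetry is twisted by an arbitrary weight, bounded or not. We show
that adding these spaces completes the classification. We also show
that, for a reflexive space, the exact formula can be tested on
$2\times2$ compressions.

Our second subject is whether a hyperreflexive space $\cS$ must be
completely hyperreflexive, that is, whether $\cS\botimes\cB(\ell^2)$
must be hyperreflexive. This was asked by Davidson and Ordower
\cite{DO}, and it is recorded as open in \cite[Question~6.4]{DL} and in
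\cite{ELT,EP}. The answer is no, even when $\cS$ has constant 1. The
constant of $\cS\otimes\fM_n$ is always at most $n$ times that of
$\cS$, and we exhibit a space attaining this bound for all $n$ at once.
There is also a counterexample which is a unital algebra. Among
1-hyperreflexive spaces, complete hyperreflexivity holds precisely when
the skew-symmetric pieces have bounded size.

We use the two constructions and the compression principle of
\cite{DL}, and we reprove what we need from that paper. Results in
\cite{DL} are cited by their numbers in the arXiv version.

\section{The Setting}\label{S:setting}

Hilbert spaces are complex and of arbitrary dimension, and $\cS$ is a
\wot-closed subspace of $\cB(\cH_1,\cH_2)$. In particular, distances to
$\cS$ are attained. For $x\in\cH_1$ and $y\in\cH_2$, let $[x,y]$ be the
linear functional on $\cS$ given by
\[
 [x,y](S)=\ip{Sx,y}.
\]
Call $(x,y)$ a \textit{null pair} if $[x,y]=0$, and put
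\[
 \beta_\cS(T)=\sup\{|\ip{Tx,y}| : [x,y]=0,\ \|x\|,\|y\|\le1\}
 =\sup_{\|x\|\le1}\dist(Tx,\cS x).
\]
Then $\cS$ is \textit{reflexive} if it equals
$\Refl(\cS)=\{T:\beta_\cS(T)=0\}$. The \textit{distance constant}
$\kappa_\cS\in[1,\infty]$ is the least $C\ge1$ with
$\dist(T,\cS)\le C\beta_\cS(T)$ for all $T$, and is $\infty$ if there
is no such $C$. The space is \textit{hyperreflexive} if
$\kappa_\cS<\infty$, and \textit{$1$-hyperreflexive} if $\kappa_\cS=1$.

The following three kinds of space are known to have constant 1.

\smallskip\noindent
\textbf{E1.} Nest algebras \cite{Arv} and nest bimodules (see
\cite{Dav,DL}).

\smallskip\noindent
\textbf{E2.} One-dimensional spaces. This is due to Stampfli \cite{St}
for $\bC I$ and to Magajna \cite{Mg} in general.

\smallskip\noindent
\textbf{E3.} Spaces of block matrices with zero diagonal \cite{DL}.

\smallskip\noindent
Here is a fourth.

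\smallskip\noindent
\textbf{E4.} The space $\Sk_d$ of matrices $S\in\fM_d$ with $S^t=-S$.
Every pair $(x,\bar x)$ is null. Given $T$, let $T_0=\frac12(T+T^t)$.
Takagi's factorization \cite[Section~4.4]{HJ} writes a complex
symmetric matrix as $U\Sigma U^t$, with $U$ unitary and $\Sigma\ge0$
diagonal. So there is a unit vector $x$ with $x^tT_0x=\|T_0\|$, and
\[
 \dist(T,\Sk_d)\le\|T_0\|=\ip{Tx,\bar x}\le\beta_{\Sk_d}(T).
\]

\begin{defn}
Suppose that $\dim\cH_1\ge3$. Let $G:\cD\to\cH_2$ be a closed,
injective, conjugate linear operator with dense domain
$\cD\subset\cH_1$ and dense range. The \textit{skew space} of $G$ is
\[
 \Sk(G)=\{T\in\cB(\cH_1,\cH_2):\ip{Tx,Gx}=0\text{ for all }x\in\cD\}.
\]
Its \textit{order} is $\dim\cH_1\in\{3,4,\dots,\infty\}$.
\end{defn}

When $G$ is a conjugation, this is the space considered in \cite{BKP}.
In dimension two the same formula gives a space of type E2, which is
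why we start at order three.

Next we describe how such spaces are placed along the diagonal of a
nest bimodule. Order the pairs $(P,Q)$ of projections on $\cH_1$ and
$\cH_2$ coordinatewise. A \textit{chain} is a totally ordered set $\cL$
of such pairs which contains $(0,0)$ and $(I,I)$ and is closed under
suprema and infima. It determines the nest bimodule
\[
 \fX(\cL)=\{T:Q^\perp TP=0\text{ for all }(P,Q)\in\cL\}.
\]
A \textit{gap} $g$ consists of two consecutive elements
$(P_g^-,Q_g^-)<(P_g^+,Q_g^+)$ of $\cL$. We write $B_g=P_g^+-P_g^-$ and
$A_g=Q_g^+-Q_g^-$; one of these may be zero.

\begin{defn}
For each gap $g$ of a chain $\cL$, choose a subspace $\cS_g$ of
$\cB(B_g\cH_1,A_g\cH_2)$ which is
\begin{enumerate}
\item[(a)] the whole space, or
\item[(b)] of dimension at most one, or
\item[(c)] a skew space.
\end{enumerate}
Then $\{T\in\fX(\cL):A_gTB_g\in\cS_g\text{ for all }g\}$ is called a
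\textit{staircase}, with \textit{gap spaces} $\cS_g$.
\end{defn}

With only (a) and (b) allowed, this is the construction of
\cite[Lemma~2.1]{DL}. Finally, say that two null pairs $(x,y)$ and
$(x',y')$ are \textit{linked} if the functionals $[x,y']$ and $[x',y]$
are linearly dependent.

\begin{thm}\label{T:main}
For a \wot-closed subspace $\cS$ of $\cB(\cH_1,\cH_2)$, the following
are equivalent.
\begin{enumerate}
\item $\cS$ is $1$-hyperreflexive.
\item $\cS$ is reflexive, and $Q\cS P\subset\cB(P\cH_1,Q\cH_2)$ is
$1$-hyperreflexive for all projections $P$ and $Q$ of rank two.
\item $\cS$ is reflexive, and any two null pairs $(x,y)$, $(x',y')$
which are not linked satisfy $x\perp x'$ and $y\perp y'$.
\item There are partitions of the identity $\{D_j\}_{j\in\cJ}$ on
$\cH_1$ and $\{C_j\}_{j\in\cJ}$ on $\cH_2$, with zero projections
allowed, and staircases $\cS_j\subset\cB(D_j\cH_1,C_j\cH_2)$, such that
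\[
 \cS=\{T:C_jTD_j\in\cS_j\text{ for all }j\in\cJ\}.
\]
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{S:linked}.

\begin{rem}
The statement in \cite{DL} is the equivalence of (1) and (4) without
gap spaces of type (c). A space of that form with dimension at least
two contains a rank one operator. Indeed, it contains all of
$C_j\cB(\cH_1,\cH_2)D_k$ for $j\ne k$, and a staircase contains
$Q\cB(\cH_1,\cH_2)P^\perp$ for $(P,Q)\in\cL$. If all these vanish, the
space reduces to a single gap space, which must be of type (a). But
$\Sk_3$ has dimension three and contains no matrix of rank one.

The error is in \cite[Lemma~4.2]{DL}. According to that lemma, if
$x,y,z$ are independent and the projection onto $\ol{\cS x}$ commutes
with neither of those onto $\ol{\cS y}$ and $\ol{\cS z}$, then
$\ol{\cS x}\cap\ol{\cS y}=\ol{\cS x}\cap\ol{\cS z}$. For $\Sk_3$, these
ranges are the planes $\bar x^\perp,\bar y^\perp,\bar z^\perp$, which
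have no common line.
\end{rem}

\section{Staircases are 1-Hyperreflexive}\label{S:suff}

All three kinds of gap space can be handled through a finite
dimensional property which does not involve the norms of $\cH_1$ and
$\cH_2$.

\begin{defn}
We say that $\cS$ \textit{splits} if the following holds. Whenever
$E\ne0$ is a finite dimensional Hilbert space and $X:E\to\cH_1$,
$Y:E\to\cH_2$ are linear maps with
\begin{equation}\label{E:trace}
 \tr(Y^*SX)=0\quad\text{for all }S\in\cS,
\end{equation}
there is a unit vector $\xi\in E$ such that $(X\xi,Y\xi)$ is null.
\end{defn}

\begin{lem}\label{L:split}
A reflexive space which splits is $1$-hyperreflexive.
\end{lem}

\Prf By reflexivity, $\cS$ is the annihilator of the linear span of the
operators $xy^*$ with $(x,y)$ null. So by trace duality, $\dist(T,\cS)$
is the supremum of $|\tr(T\phi)|$ over the $\phi$ in this span with
$\|\phi\|_1=1$. Such a $\phi$ has finite rank. Its singular value
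decomposition gives $\phi=XY^*$, where $X$ and $Y$ are defined on a
finite dimensional space $E$, have Hilbert--Schmidt norm 1, and satisfy
\eqref{E:trace}.

If $(X\xi,Y\xi)$ is null, then the restrictions of $X$ and $Y$ to
$\xi^\perp$ again satisfy \eqref{E:trace}. By induction, $E$ has an
orthonormal basis $\{\xi_k\}$ with every $(X\xi_k,Y\xi_k)$ null. Hence
\[
 |\tr(T\phi)|=\Big|\sum_k\ip{TX\xi_k,Y\xi_k}\Big|
 \le\beta_\cS(T)\sum_k\|X\xi_k\|\,\|Y\xi_k\|\le\beta_\cS(T).
\]
The lemma follows. \eop

\begin{lem}\label{L:gap}
Spaces of types {\rm(a)}, {\rm(b)} and {\rm(c)} are reflexive and
split. The null pairs of $\Sk(G)$ with both entries nonzero are the
pairs $(x,\lambda Gx)$ with $0\ne x\in\cD$ and $\lambda\ne0$.
\end{lem}

\Prf Reflexivity is elementary for (b), and is immediate from the
definition for (a) and (c). In checking that the spaces split, we may
suppose that $X$ is injective, since otherwise a unit vector in its
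kernel will serve. In case (a), \eqref{E:trace} gives $XY^*=0$, so
$Y=0$. In case (b), let $\cS=\bC S_0$. The matrix $Y^*S_0X$ has trace
zero. Its numerical range is convex and therefore contains 0, as
required.

Now let $\cS=\Sk(G)$. The graph $\Gamma$ of $G$ is a closed linear
subspace of $\cH_1\oplus\ol{\cH_2}$, where $\ol{\cH_2}$ is the
conjugate Hilbert space. Let $W$ be the quotient by $\Gamma$, and
define
\[
 ax=(x,0)+\Gamma\quad\text{and}\quad by=(0,-y)+\Gamma.
\]
Then $a:\cH_1\to W$ is linear, $b:\cH_2\to W$ is conjugate linear, and
$ax=by$ exactly when $x\in\cD$ and $y=Gx$. In particular, $a$ and $b$
are injective. For bounded linear functionals $f,h$ on $W$, the bounded
sesquilinear form
\[
 (x,y)\mapsto f(ax)h(by)-h(ax)f(by)
\]
vanishes on $\Gamma$, so it is given by an element of $\cS$. Thus for
finite sums,
\begin{equation}\label{E:wedge}
 \sum_k[x_k,y_k]=0\quad\Longrightarrow\quad\sum_k ax_k\wedge by_k=0 .
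\end{equation}
The case of a single term gives the description of the null pairs.

Suppose that $E=\bC^r$ and that \eqref{E:trace} holds. The vectors
$u_k=aXe_k$ are independent, and the vectors $v_k=bYe_k$ satisfy
$\sum u_k\wedge v_k=0$ by \eqref{E:wedge}. Extend the $u_k$ to a basis
of the span of all these vectors and compare coefficients. This shows
that $v_k=\sum_l m_{lk}u_l$ for a symmetric matrix $m$. Hence
$bY\xi=aX(m\bar\xi)$ for all $\xi\in E$. By Takagi's factorization,
there are a unit vector $\xi$ and $\sigma\ge0$ with
$m\bar\xi=\sigma\xi$. Then $Y\xi=G(\sigma X\xi)$, and $(X\xi,Y\xi)$ is
null whether or not $\sigma=0$. \eop

Let $\cS$ be a staircase on the chain $\cL$. The projections $B_g$ are
pairwise orthogonal, and so are the $A_g$. Each $(P,Q)\in\cL$ lies
either below a given gap, in which case $PB_g=0$ and $QA_g=0$, or above
it, in which case $B_g\le P$ and $A_g\le Q$. Extending operators by
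zero, we read off that
\begin{gather}
 \cS P\subset\cS,\qquad Q\cB(\cH_1,\cH_2)P^\perp\subset\cS,\qquad
 A_g\cS B_g=\cS_g\subset\cS, \label{E:facts}\\
 (Q_g^-)^\perp TP_g^+=A_gTB_g\quad\text{for }T\in\fX(\cL).
 \label{E:corner}
\end{gather}

\begin{lem}\label{L:stair}
Every staircase is reflexive and splits. Hence it is
$1$-hyperreflexive.
\end{lem}

\Prf If $T\in\Refl(\cS)$, then $T\in\fX(\cL)$. Null pairs of $\cS_g$
are null for $\cS$, so also $A_gTB_g\in\Refl(\cS_g)=\cS_g$. Thus $\cS$
is reflexive.

To see that it splits, we use induction on $\dim E$. Let $X\ne0$ and
$Y$ satisfy \eqref{E:trace}, and let $(P,Q)\in\cL$. The second
inclusion in \eqref{E:facts} gives $P^\perp XY^*Q=0$. So the projection
$F$ of $E$ onto $\ker P^\perp X$ satisfies
\[
 PXF=XF\quad\text{and}\quad F^\perp Y^*Q=0 .
\]
For $S\in\cS$ we have $SP\in\cS$ and $Q^\perp SP=0$. Therefore
\begin{align*}
 0=\tr(Y^*SPX)&=\tr(FY^*SPXF)+\tr(F^\perp Y^*Q^\perp SPXF^\perp)\\
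 &=\tr(FY^*SXF).
\end{align*}
If $F$ is neither $0$ nor $I$, the induction hypothesis applies to the
restrictions of $X$ and $Y$ to $FE$, and we are done.

We may therefore assume that each $(P,Q)\in\cL$ has $PX=X$ or $QY=0$.
Let $(P^+,Q^+)$ be the infimum of the pairs with $PX=X$, and let
$(P^-,Q^-)$ be the supremum of the remaining pairs. Then $P^+X=X$ and
$Q^-Y=0$, and these two pairs either coincide or form a gap $g$. In the
first case $Y^*\cS X=0$, and any $\xi$ will do. In the second case,
\eqref{E:corner} gives $Y^*SX=(A_gY)^*S(B_gX)$ for $S\in\cS$. Since
$A_g\cS B_g=\cS_g$ splits, the required vector exists. \eop

The next lemma is essentially \cite[Lemma~2.2]{DL}.

\begin{lem}\label{L:sum}
Let $\{D_j\}$ and $\{C_j\}$ be partitions of the identity, and let
$\cS_j\subset\cB(D_j\cH_1,C_j\cH_2)$ be \wot-closed. Then
$\cS=\{T:C_jTD_j\in\cS_j\text{ for all }j\}$ satisfies
$\kappa_\cS\le\sup_j\kappa_{\cS_j}$.
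\end{lem}

\Prf Call the supremum $\kappa$, and assume that it is finite. Null
pairs of $\cS_j$ are null for $\cS$. So given $T$, there are
$S_j\in\cS_j$ with $\|C_jTD_j-S_j\|\le\kappa\beta_\cS(T)$. The block
diagonal operator $R=\sum_j(C_jTD_j-S_j)$ obeys the same bound, and
$T-R\in\cS$. \eop

\section{Compressions of Rank Two}\label{S:two}

We now begin the converse. The first step is the special case of
\cite[Theorem~2.5]{DL} in which both projections have finite rank.

\begin{lem}\label{L:compress}
If $\cS$ is $1$-hyperreflexive and $P,Q$ are finite rank projections,
then $Q\cS P\subset\cB(P\cH_1,Q\cH_2)$ is $1$-hyperreflexive.
\end{lem}

\Prf It is enough to consider $T=QTP$ with $\|T\|=\dist(T,Q\cS P)=1$.
Then $\dist(T,\cS)=1$, so there are null pairs $(x_n,y_n)$ of unit
vectors with $|\ip{Tx_n,y_n}|\to1$. This forces $P^\perp x_n\to0$ and
$Q^\perp y_n\to0$. A subsequence therefore converges in norm to a null
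pair $(x,y)\in P\cH_1\times Q\cH_2$ with $|\ip{Tx,y}|=1$. Thus
$\beta_{Q\cS P}(T)=1$. \eop

\begin{lem}\label{L:two}
Suppose that $(x,y)$ and $(x',y')$ are null pairs which are not linked.
Then the projections $P$ and $Q$ onto $\spn\{x,x'\}$ and
$\spn\{y,y'\}$ have rank two. If $Q\cS P$ is $1$-hyperreflexive, then
$x\perp x'$ and $y\perp y'$.
\end{lem}

\Prf A dependence between $x$ and $x'$, or between $y$ and $y'$, would
make one of $[x,y']$, $[x',y]$ zero. This proves the first claim.
Normalize all four vectors. The annihilator of $Q\cS P$ consists of the
operators $\lambda xy^*+\mu x'y'^*$, and such an operator has rank two
unless $\lambda\mu=0$. Hence
\[
 \beta_{Q\cS P}(T)=\max\{|\ip{Tx,y}|,\ |\ip{Tx',y'}|\}.
\]
If the distance constant is 1, then for each $\omega=\pm1$ there is a
contraction $R$ with $\ip{Rx,y}=1$ and $\ip{Rx',y'}=\omega$. It follows
that $R^*y=x$ and $Rx'=\omega y'$. So
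$\ip{x',x}=\ip{Rx',y}=\omega\ip{y',y}$ for both signs, and both inner
products vanish. \eop

\begin{prop}\label{P:equiv}
Suppose that $\cS$ satisfies condition $(3)$ of Theorem~$\ref{T:main}$.
Then being linked is an equivalence relation on the null pairs with
both entries nonzero.
\end{prop}

\Prf Only transitivity is in question. By a \textit{direction} at a
null pair $v=(x,y)$, we mean a null pair $(a,b)$ with $[a,y]+[x,b]=0$.
In that case $(x+ta,y+tb)$ is null for all real $t$. If $(p,q)$ is
linked to $v$, then $(\lambda p,\mu q)$ is a direction at $v$ for some
scalars $\lambda,\mu$, not both zero.

Suppose that $v=(x,y)$ and $v'=(x',y')$ are not linked, and that
$(a,b)$ and $(a',b')$ are directions at $v$ and $v'$ respectively.
Linear independence is an open condition. So $(x+sa,y+sb)$ and
$(x'+ta',y'+tb')$ are not linked for small real $s$ and $t$. Applying
(3) to these pairs gives
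\begin{equation}\label{E:dir}
 \{x,a\}\perp\{x',a'\}\quad\text{and}\quad\{y,b\}\perp\{y',b'\}.
\end{equation}

Now assume that a null pair $(p,q)$, with $p,q\ne0$, is linked to both
$v$ and $v'$. Take nonzero directions $(\lambda p,\mu q)$ at $v$ and
$(\lambda'p,\mu'q)$ at $v'$. By \eqref{E:dir},
$\lambda\lambda'=\mu\mu'=0$. After interchanging $v$ and $v'$ if
necessary, we have $\lambda=\mu'=0$. This means that
\[
 [x,q]=0\quad\text{and}\quad[p,y']=0.
\]
So $u=(p,y')$ is null, and $(0,q)$ is a direction at both $u$ and $v$.
As $q$ is not orthogonal to itself, \eqref{E:dir} shows that $u$ and
$v$ must be linked. Hence there is a nonzero direction
$(\nu p,\rho y')$ at $v$. Since $(p,0)$ is a direction at $v'$,
\eqref{E:dir} now gives $\nu p\perp p$ and $\rho y'\perp y'$. This is a
contradiction. \eop

\section{The Linked Case}\label{S:linked}

Call $\cS$ \textit{linked} if every two of its null pairs are linked.
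We will show that a reflexive linked space is a staircase.
Geometrically, two linked pairs are joined by a conic, possibly
degenerate, in the variety of null pairs. The outcome resembles the
list of conic-connected manifolds of Ionescu and Russo \cite{IR}, which
suggested what to expect, but the argument uses only linear algebra.

Write $M(x)=\ol{\cS x}$, and call these subspaces the \textit{ranges}
of $\cS$. Thus $(x,y)$ is null exactly when $y\perp M(x)$.

\begin{lem}\label{L:adj}
Suppose that $\cS$ is linked and that neither of $M(x)$, $M(x')$
contains the other. Then $M(x)\cap M(x')$ has codimension one in each
of them.
\end{lem}

\Prf Choose $y\perp M(x)$ with $[x',y]\ne0$. Then $[x,y']\in\bC[x',y]$
for all $y'\perp M(x')$. So the map $y'\mapsto[x,y']$ on $M(x')^\perp$,
which is not zero, has a kernel of codimension one. This kernel is
$(M(x)\vee M(x'))^\perp$. Hence $M(x')$ is a hyperplane of
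$M(x)\vee M(x')$. By symmetry so is $M(x)$, and the two are distinct.
\eop

The next lemma identifies the gap spaces. Its proof opens with a
familiar fact from the geometry of Grassmannians \cite{Chow}: a family
of pairwise adjacent subspaces has one of two shapes. One shape leads
to type (b), and the other to type (c).

\begin{lem}\label{L:atom}
Let $\cS$ be reflexive and linked. Put
\[
 \Omega=\{x\ne0:M(x)\ne\cH_2\}\quad\text{and}\quad
 \cM=\{M(x):x\in\Omega\}.
\]
Assume that $\Omega$ has dense span in $\cH_1$. Assume also that $\cM$
has at least two members, that these are pairwise incomparable, and
that $\bigcap\cM=0$ and $\bigvee\cM=\cH_2$. Then $\cS$ is
one-dimensional or a skew space.
\end{lem}

\Prf We use Lemma~\ref{L:adj} repeatedly. Fix distinct $M_1,M_2\in\cM$,
and let $L=M_1\cap M_2$ and $U=M_1+M_2$. If $M\in\cM$ does not contain
$L$, then $M\cap M_1$ and $M\cap M_2$ are distinct hyperplanes of $M$,
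and so $M\subset U$. Suppose that there is such an $M$, and also some
$M'\in\cM$ not contained in $U$. Then $M'$ contains $L$ as a
hyperplane, and $M'\cap U=L$. So the hyperplane $M\cap M'$ of $M'$
equals $L$, contrary to the choice of $M$. Therefore either every
member of $\cM$ contains $L$ as a hyperplane, or every member is a
hyperplane of $U$. In the first case $L=0$, and in the second
$U=\cH_2$.

\smallskip
\textit{Case $1$: the members of $\cM$ are lines.} For $x\in\Omega$,
write $Sx=f_x(S)u_x$, where $u_x$ spans $M(x)$ and $f_x$ is a nonzero
functional on $\cS$. If $M(x)\ne M(x')$, choose $y\perp u_x$ and
$y'\perp u_{x'}$ with $\ip{u_{x'},y}\ne0$ and $\ip{u_x,y'}\ne0$. The
pairs $(x,y)$ and $(x',y')$ are linked, so $f_x$ and $f_{x'}$ are
proportional. As $\cM$ has at least two members, all the $f_x$ are
proportional. An operator in their common kernel vanishes on $\Omega$,
and so is zero. Thus $\dim\cS=1$.

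\smallskip
\textit{Case $2$: the members of $\cM$ are hyperplanes, and
$\dim\cH_2\ge3$.} For $x\in\Omega$, let $N(x)$ be the line
$M(x)^\perp$. These lines have dense span. We first claim that
\begin{equation}\label{E:inj}
 x,x'\in\Omega\text{ independent}\quad\Longrightarrow\quad
 N(x)\ne N(x').
\end{equation}
For suppose that $N(x)=N(x')=\bC y$. Choose $x''\in\Omega$ with
$N(x'')=\bC y''\ne\bC y$. Both $[x,y'']$ and $[x',y'']$ are multiples
of the nonzero functional $[x'',y]$. So some nonzero
$z\in\spn\{x,x'\}$ has $[z,y'']=0$ as well as $[z,y]=0$. This is
impossible, as $M(z)$ has codimension at most one.

Let $x,x'\in\Omega$ be independent, and let $0\ne y\in N(x)$. For
$0\ne y'\in N(x')$, the functionals $[x,y']$ and $[x',y]$ are
dependent, and they are nonzero by \eqref{E:inj}. So there is a unique
$y'\in N(x')$ with $[x,y']+[x',y]=0$, and it is nonzero. For this
choice,
\begin{equation}\label{E:conic}
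 [\lambda x+\mu x',\ \bar\lambda y+\bar\mu y']=0
 \quad\text{for all }\lambda,\mu\in\bC.
\end{equation}
Hence $\cD=\Omega\cup\{0\}$ is a dense linear subspace. Moreover, as
$z$ runs over the nonzero vectors of $\spn\{x,x'\}$, the line $N(z)$
runs over all the lines in the plane $N(x)+N(x')$.

Fix $x_0\in\Omega$ and $0\ne y_0\in N(x_0)$. Put
$G(\lambda x_0)=\bar\lambda y_0$. For $x\in\cD\setminus\bC x_0$, let
$Gx$ be the unique vector in $N(x)$ such that
\begin{equation}\label{E:G}
 [x_0,Gx]+[x,y_0]=0 .
\end{equation}
By \eqref{E:conic} and uniqueness, $G$ is conjugate linear on every
plane in $\cD$ through $x_0$. Suppose that $x_0,x,x'\in\cD$ are
independent, and let $w=G(x+x')-Gx-Gx'$. By \eqref{E:G}, $[x_0,w]=0$,
so $w\in N(x_0)$. Also $w$ lies in the plane $N(x)+N(x')$, which does
not contain $N(x_0)$ by \eqref{E:inj} and the preceding paragraph. Thus
$w=0$. So $G$ is conjugate linear and injective, and it has dense
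range. The null pairs with nonzero entries are the pairs
$(x,\lambda Gx)$, and by reflexivity
\[
 \cS=\{T:\ip{Tx,Gx}=0\text{ for all }x\in\cD\}.
\]

It remains to check that $G$ is closed. Let $(x,y)$ be in the closure
of its graph. Then $[x,y]=0$, and polarization gives $[z,y]+[x,Gz]=0$
for all $z\in\cD$. If $x=0$, then $y$ lies on every line $N(z)$, so
$y=0$. Thus $G$ is closable. If $y=0$, then $M(x)=0$, so $x=0$. If both
entries are nonzero, then $x\in\Omega$. In all cases $x\in\cD$, so $G$
equals its closure. \eop

\begin{prop}\label{P:linked}
A reflexive linked space is a staircase.
\end{prop}

\Prf We first observe that ``equal or incomparable'' is an equivalence
relation on the ranges. Indeed, suppose that $M'$ is incomparable with
both $M$ and $M''$, and that $M\subset M''$. By Lemma~\ref{L:adj}, the
subspaces $M\cap M'\subset M''\cap M'$ are both hyperplanes of $M'$, so
they agree. This subspace has codimension one in both $M$ and $M''$,
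whence $M=M''$.

Ranges from different classes are comparable. If $M\subset M'$ are in
different classes and $M_1$ is equivalent to $M$, then $M_1\subset M'$,
since the alternative would give $M\subsetneq M_1$. Likewise $M'$ may
be replaced by any equivalent range. So the classes are totally
ordered, with $c<c'$ meaning that each member of $c$ is properly
contained in each member of $c'$. For a class $c$, let
\begin{gather*}
 L_c=\bigcap c,\qquad U_c=\bigvee c,\qquad
 H_c^-=\{x:M(x)\subset L_c\},\\
 H_c^+=\ol{\spn}\{x:M(x)\in c'\text{ for some }c'\le c\}.
\end{gather*}
Then $H_c^-\subset H_c^+$, $\cS H_c^-\subset L_c$ and
$\cS H_c^+\subset U_c$. For $c<c'$ we have $U_c\subset L_{c'}$, and
hence $H_c^+\subset H_{c'}^-$. So the pairs $(H_c^-,L_c)$ and
$(H_c^+,U_c)$ are totally ordered. Identify subspaces with projections,
and adjoin $(0,0)$, $(I,I)$ and all suprema and infima. This yields a
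chain $\cL$ with $\cS\subset\fX(\cL)$. If $c$ is a singleton, its two
pairs coincide. Otherwise they form a gap of $\cL$. For such $c$, let
$A_c$ and $B_c$ be the projections of the gap, and let
$\cS_c=A_c\cS B_c$.

If $x\in H_c^+$ and $M(x)\supset L_c$, then by \eqref{E:corner}
\begin{equation}\label{E:range}
 \ol{\cS_cB_cx}=\ol{A_c\cS x}=M(x)\ominus L_c .
\end{equation}
We claim that
\begin{equation}\label{E:rep}
 \cS=\{T\in\fX(\cL):A_cTB_c\in\Refl(\cS_c)
 \text{ for all non-singleton }c\}.
\end{equation}
One inclusion is clear. Let $T$ belong to the right side, let
$x\in\cH_1$, and let $c$ be the class of $M(x)$. Then $x\in H_c^+$, so
$Tx\in U_c$. If $c$ is a singleton, this says that $Tx\in M(x)$.
Otherwise $A_cTx=A_cTB_cx\in M(x)\ominus L_c$ by \eqref{E:range}, and
again $Tx\in M(x)$. Since $\cS$ is reflexive, \eqref{E:rep} follows.
Each element of $\Refl(\cS_c)$, extended by zero, lies in the right
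side of \eqref{E:rep}. So $\cS_c$ is reflexive. Being a compression of
$\cS$, it is also linked.

Now let $0\ne x\in B_c\cH_1$. Then $M(x)$ is contained in $U_c$ but not
in $L_c$. So either $M(x)\in c$ or $M(x)=U_c$. Conversely, if
$x\in\cH_1$ has $M(x)\in c$, then $B_cx\ne0$, and these vectors $B_cx$
have dense span in $B_c\cH_1$ by the definition of $H_c^+$. Together
with \eqref{E:range}, this shows that $\cS_c$ satisfies the hypotheses
of Lemma~\ref{L:atom}, with $\cM=\{M\ominus L_c:M\in c\}$. So $\cS_c$
is of type (b) or (c). Assigning type (a) to all other gaps, we see
that \eqref{E:rep} presents $\cS$ as a staircase. \eop

\subsection*{Proof of Theorem~\ref{T:main}}
Lemmas~\ref{L:stair} and \ref{L:sum} show that (4) implies (1).
Lemma~\ref{L:compress} shows that (1) implies (2), and
Lemma~\ref{L:two} shows that (2) implies (3).

Assume (3), and let $Z_j$ be the equivalence classes of
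Proposition~\ref{P:equiv}. Let $D_j$ and $C_j$ be the projections onto
the closed spans of the first and second entries of the pairs in $Z_j$.
By (3), the $D_j$ are pairwise orthogonal, and so are the $C_j$. Define
\[
 \cS_j=\{T\in\cB(D_j\cH_1,C_j\cH_2):
 \ip{Tx,y}=0\text{ for all }(x,y)\in Z_j\}.
\]
Each $\cS_j$ is reflexive. The reflexivity of $\cS$ gives
$\cS=\{T:C_jTD_j\in\cS_j\text{ for all }j\}$, and in particular
$C_j\cS D_j=\cS_j$. A null pair of $\cS_j$ with nonzero entries is null
for $\cS$, and by orthogonality it can belong only to $Z_j$. So $\cS_j$
is linked, and it is a staircase by Proposition~\ref{P:linked}. To
obtain partitions of the identity, add one more index, with projections
$I-\sum D_j$ and $I-\sum C_j$ and with the whole space as its
staircase. \eop

The staircases themselves can be singled out by a stability property.

\begin{cor}
$\cS$ is a staircase if and only if $V\cS W$ is $1$-hyperreflexive for
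all invertible operators $V$ and $W$.
\end{cor}

\Prf Reflexivity and splitting pass from $\cS$ to $V\cS W$, so one
direction follows from Lemmas~\ref{L:stair} and \ref{L:split}. For the
other, suppose that $(x,y)$ and $(x',y')$ are null pairs which are not
linked. Choose $W$ so that $W^{-1}x$ and $W^{-1}x'$ are not orthogonal.
Then $\cS W$ violates condition (3). So $\cS$ is linked as well as
reflexive, and Proposition~\ref{P:linked} applies. \eop

\section{Unital Algebras}\label{S:alg}

The description of unital algebras in \cite[Corollary~5.1]{DL} was
deduced from the incomplete classification. It is nevertheless correct,
because skew spaces cannot occur in this setting. We write $\cT(\cN)$
for the algebra of a nest $\cN$.

\begin{cor}\label{C:alg}
A \wot-closed unital algebra $\fA\subset\cB(\cH)$ is
$1$-hyperreflexive if and only if either
$\fA=\cB(M)\oplus\cB(M^\perp)$ for a closed subspace $M$, or
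\[
 \fA=\{T\in\cT(\cN):A_iTA_i\in\bC A_i\text{ for all }i\}
\]
for some nest $\cN$ and some family $\{A_i\}$ of its atoms.
\end{cor}

\Prf Both kinds of algebra have the form (4). Conversely, let $\fA$ be
1-hyperreflexive. For a nontrivial invariant subspace $M$, the pairs in
$M\times M^\perp$ are null and linked to one another. So $M$ determines
one class of Proposition~\ref{P:equiv}. If $M$ and $M'$ determine
different classes, then $M\perp M'$ and $M^\perp\perp M'^\perp$, so
$M'=M^\perp$. Any nontrivial invariant subspace then differs in class
from one of these two, and so equals the other. By reflexivity,
$\fA=\cB(M)\oplus\cB(M^\perp)$.

Otherwise $\fA$ is linked, since each null pair $(x,y)$ lies in
$M(x)\times M(x)^\perp$. Follow the proof of
Proposition~\ref{P:linked}. As $M(x)$ is the smallest invariant
subspace containing $x$, we have $H_c^-=L_c$ and $H_c^+=U_c$. So
$\fX(\cL)$ is a nest algebra, and each $\cS_c$ is a unital algebra on
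one of its atoms. Suppose that $\cS_c$ is a skew space, and take
$0\ne x\in\cD$. Every vector in the invariant hyperplane
$\ol{\cS_cx}=(Gx)^\perp$ has its range inside that hyperplane. By
Lemma~\ref{L:gap} it is a multiple of $x$. This is impossible in order
at least three. So $\cS_c$ is one-dimensional, and equals $\bC A_c$.
\eop

\section{Complete Hyperreflexivity}\label{S:complete}

Let $\cK$ be $\ell^2$ or $\bC^n$, and write
$\wt\cS=\cS\botimes\cB(\cK)$ for the space of bounded matrices with
entries in $\cS$. The \textit{complete distance constant}
$\kappa^c_\cS$ is $\kappa_{\wt\cS}$ for $\cK=\ell^2$, and $\cS$ is
\textit{completely hyperreflexive} if it is finite. We write $P$ for
$P\otimes I$ when no confusion can result.

A pair $(\sum x_k\otimes u_k,\sum y_l\otimes u_l)$, with $\{u_k\}$ an
orthonormal basis of $\cK$, is null for $\wt\cS$ exactly when all the
pairs $(x_k,y_l)$ are null for $\cS$. Hence
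\begin{equation}\label{E:betac}
 \beta_{\wt\cS}(T)=\sup\{\|QTP\| : P,Q\text{ projections with }
 Q\cS P=0\}.
\end{equation}
We also need the following fact \cite[Lemma~6.2]{DL} about projections
$A$ and $B$:
\begin{equation}\label{E:cut}
 A\cS B\subset\cS\quad\Longrightarrow\quad
 \kappa_{A\cS B}\le\kappa_\cS .
\end{equation}
It holds because an operator $T=ATB$ has $\dist(T,\cS)=\dist(T,A\cS B)$
and $\beta_\cS(T)\le\beta_{A\cS B}(T)$. In particular,
$\kappa_\cS\le\kappa_{\cS\otimes\fM_n}\le\kappa_\cS^c$.

For $T\in\cB(\cH_1\otimes\cK,\cH_2\otimes\cK)$, define
$T_{x,y}\in\cB(\cK)$ by
$\ip{T_{x,y}u,v}=\ip{T(x\otimes u),y\otimes v}$. If $\cS$ is a skew
space and $Q\cS P=0$ with $P,Q\ne0$, then $P$ and $Q$ have rank one by
Lemma~\ref{L:gap}. So for a skew space,
\begin{equation}\label{E:min}
 \beta_{\wt\cS}(T)=\sup\{\|T_{x,y}\|:[x,y]=0,\ \|x\|=\|y\|=1\}.
\end{equation}
The right side can be much smaller than the distance from $T$ to
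$\wt\cS$, as we now show.

\begin{thm}\label{T:n}
Every \wot-closed space satisfies
$\kappa_{\cS\otimes\fM_n}\le n\kappa_\cS$. The space
\[
 \cS=\{[t_{ij}]\in\cB(\ell^2): i\,t_{ij}+j\,t_{ji}=0
 \text{ for all }i,j\ge1\}
\]
has $\kappa_{\cS\otimes\fM_n}=n$ for every $n\ge1$. Thus it is
$1$-hyperreflexive but not completely hyperreflexive.
\end{thm}

\Prf View $T$ as an $n\times n$ matrix with entries in
$\cB(\cH_1,\cH_2)$. Each entry is within
$\kappa_\cS\beta_{\cS\otimes\fM_n}(T)$ of $\cS$. The norm of an
$n\times n$ operator matrix is at most $n$ times the largest norm of an
entry. This proves the first statement.

The displayed space is $\Sk(G)$, where $G(x_k)=(k\bar x_k)$ on its
natural domain, for which the finitely supported vectors are a core. So
$\kappa_\cS=1$. Let $E_{ab}=u_au_b^*$ be the matrix units of $\fM_n$.
For $N\ge n$, put
\[
 T=\sum_{a,b=1}^n e_{N+a}e_b^*\otimes E_{ab}.
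\]
For unit vectors $x$ and $y$, the matrix
$T_{x,y}=[\bar y_{N+a}x_b]_{a,b}$ has norm at most 1. By \eqref{E:min},
$\beta_{\cS\otimes\fM_n}(T)\le1$.

Let $R\in T+\cS\otimes\fM_n$, and write $R_{ij}=R_{e_j,e_i}$. The
relations defining $\cS$ give
\[
 E_{ab}=R_{N+a,\,b}+\frac{b}{N+a}\,R_{b,\,N+a}.
\]
Take the $(a,b)$ entry of this identity and sum over $a$ and $b$. With
$\xi=\sum_b e_b\otimes u_b$ and $\eta=\sum_a e_{N+a}\otimes u_a$, we
obtain
\[
 n^2\le|\ip{R\xi,\eta}|+\frac{n^3}{N}\|R\|
 \le n\Big(1+\frac{n^2}{N}\Big)\|R\|.
\]
So $\kappa_{\cS\otimes\fM_n}\ge n/(1+n^2/N)$. Now let $N\to\infty$.
\eop

\begin{cor}
There is a \wot-closed unital algebra $\fA$ with $\kappa_\fA\le2$ and
$\kappa_{\fA\otimes\fM_n}\ge n$ for all $n$.
\end{cor}

\Prf With $\cS$ as in Theorem~\ref{T:n}, let
\[
 \fA=\left\{\begin{bmatrix}\lambda I&S\\0&\mu I\end{bmatrix}:
 \lambda,\mu\in\bC,\ S\in\cS\right\}.
\]
This algebra is the sum of its four corners, each of which is
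1-hyperreflexive. So each entry of a $2\times2$ operator matrix $T$ is
within $\beta_\fA(T)$ of the corresponding corner, and
$\dist(T,\fA)\le2\beta_\fA(T)$. The lower bound follows from
\eqref{E:cut}. \eop

We turn to the complete constant of a general 1-hyperreflexive space,
beginning with the gap spaces. The lower bound in the next lemma uses
anticommuting unitaries, a standard device for comparing operator space
structures (see \cite{Pau}).

\begin{lem}\label{L:skewc}
A skew space $\cS$ of order $d$ satisfies
$\frac14\lfloor d/2\rfloor\le\kappa_\cS^c\le d$. In particular, no skew
space of infinite order is completely hyperreflexive.
\end{lem}

\Prf Let $\cS=\Sk(G)$, and let $k\le d$ be finite. Apply the singular
value decomposition to $G$ on a $k$-dimensional subspace of $\cD$. This
gives orthonormal sets $\{e_i\}$ and $\{f_i\}$ with $Ge_i=g_if_i$ and
$0<g_1\le\dots\le g_k$. Write $T_{ij}=T_{e_j,f_i}$. By polarization,
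every $S\in\wt\cS$ satisfies
\begin{equation}\label{E:rel}
 g_iS_{ij}+g_jS_{ji}=0\quad\text{for all }i,j.
\end{equation}
When $k=d$, these relations characterize $\wt\cS$.

For the upper bound, take $k=d<\infty$ and $\beta_{\wt\cS}(T)\le1$.
Then $\|T_{ii}\|\le1$. For $i\ne j$, let
$x_\pm=\sqrt{g_j}\,e_i\pm\sqrt{g_i}\,e_j$. We have
$\|x_\pm\|\,\|Gx_\pm\|=\sqrt{g_ig_j}\,(g_i+g_j)$ and
\[
 T_{x_+,Gx_+}-T_{x_-,Gx_-}=2\sqrt{g_ig_j}\,(g_iT_{ij}+g_jT_{ji}).
\]
So the operators $R_{ij}=(g_iT_{ij}+g_jT_{ji})/(g_i+g_j)$ are
contractions for all $i,j$. The matrix $R=[R_{ij}]$ has norm at most
$d$, and $T-R$ satisfies \eqref{E:rel}.

For the lower bound, take $k=2m\le d$, and scale $G$ so that
$g_m\le1\le g_{m+1}$. Let $w_1,\dots,w_m$ be anticommuting self-adjoint
unitary matrices. If $z=\sum\lambda_aw_a$, then
$z^*z+zz^*=2\sum|\lambda_a|^2I$, so $\|z\|\le\sqrt2\,\|\lambda\|_2$.
Put $V_a=w_a\otimes I$ and $W_b=I\otimes w_b$, acting on a finite
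dimensional space $\cK$ with normalized trace $\tau$. Define
\[
 T=\sum_{a,b=1}^m f_{m+a}e_b^*\otimes V_aW_b .
\]
Each $T_{x,y}$ is the product of a linear combination of the $V_a$ and
one of the $W_b$. So \eqref{E:min} gives $\beta_{\wt\cS}(T)\le2$. If
$R\in T+\wt\cS$, then by \eqref{E:rel},
\[
 V_aW_b=R_{m+a,\,b}+g_bg_{m+a}^{-1}R_{b,\,m+a}.
\]
Multiply by $V_aW_b$, apply $\tau$ and sum, to get
\[
 m^2=\tau\Big(\sum_{a,b}V_aR_{m+a,\,b}W_b\Big)
 +\tau\Big(\sum_{a,b}(g_bW_b)R_{b,\,m+a}(g_{m+a}^{-1}V_a)\Big).
\]
Each sum is the product of a row of $m$ contractions, a submatrix of
$R$, and a column of $m$ contractions. Thus $m^2\le2m\|R\|$. It follows
that $\dist(T,\wt\cS)\ge m/2$, and $\kappa_\cS^c\ge m/4$. \eop

The next estimate is \cite[Theorem~6.15]{DL}. We include a finite
dimensional version of the argument given there.

\begin{lem}\label{L:onec}
For every operator $X$, we have $\kappa^c_{\bC X}\le4$.
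\end{lem}

\Prf The case $X=0$ is trivial. By \eqref{E:cut}, we may regard $X$ as
an operator on the single space $\cH=\cH_1\oplus\cH_2$. Let
$\cS=\bC X$ and $\beta_{\wt\cS}(T)\le1$.

First suppose that $\cH$ is finite dimensional. After scaling,
$X=\sum t_if_ie_i^*$ for orthonormal bases $\{e_i\}$ and $\{f_i\}$,
with $1=t_1\ge t_i\ge0$. For a set $J$ of indices, let $P_J$ and $Q_J$
be the coordinate projections for these two bases. By \eqref{E:betac},
$\|Q_J^\perp TP_J+Q_JTP_J^\perp\|\le1$. The average of these operators
over all $J$ is half the off-diagonal part of $T$. So that part has
norm at most 2. For $i\ne1$, averaging over the two null pairs
$(e_i\pm\sqrt{t_i}\,e_1,\ f_i\mp\sqrt{t_i}\,f_1)$ gives
$\|T_{ii}-t_iT_{11}\|\le1+t_i\le2$. Hence $\|T-X\otimes T_{11}\|\le4$.

In general, for each finite rank projection $P$ with $PXP\ne0$, we
obtain $Y_P\in\cB(\cK)$ with $\|P(T-X\otimes Y_P)P\|\le4$. This net is
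eventually bounded, and any \wot{} cluster point $Y$ satisfies
$\|T-X\otimes Y\|\le4$. \eop

\begin{thm}\label{T:complete}
Let $\cS$ be $1$-hyperreflexive. Take any representation of $\cS$ as in
Theorem~$\ref{T:main}(4)$, and let $d$ be the supremum of the orders of
its skew gap spaces, with $d=0$ if there are none. Then
\[
 \tfrac14\lfloor d/2\rfloor\le\kappa_\cS^c\le2+\max\{4,d\}.
\]
So $\cS$ is completely hyperreflexive if and only if $d<\infty$.
\end{thm}

\Prf Every gap space has the form $A\cS B\subset\cS$. So the lower
bound follows from \eqref{E:cut} and Lemma~\ref{L:skewc}.

For the upper bound, let $d<\infty$ and $\gamma=\max\{4,d\}$. By
Lemma~\ref{L:sum}, we may assume that $\cS$ is a staircase on a chain
$\cL$. Lemmas~\ref{L:skewc} and \ref{L:onec} give
$\kappa^c_{\cS_g}\le\gamma$ for every gap. Let
$\beta_{\wt\cS}(T)\le1$. The space $\fX(\cL)\botimes\cB(\cK)$ contains
$\wt\cS$, and it is 1-hyperreflexive, being a staircase with all gap
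spaces of type (a). So it contains an operator $X$ with
$\|T-X\|\le1$. Null pairs of $\wt{\cS_g}$ are null for $\wt\cS$, so
there are $S_g\in\wt{\cS_g}$ with $\|A_gTB_g-S_g\|\le\gamma$. The block
diagonal operator
\[
 R=\sum_g(A_gXB_g-S_g)
\]
has norm at most $\gamma+1$, and $X-R\in\wt\cS$. Therefore
$\dist(T,\wt\cS)\le\gamma+2$. \eop

We have not determined the best numerical constants in
Theorem~\ref{T:complete}. The case $\kappa_\cS^c=1$, however, can be
settled exactly. The last result confirms
\cite[Proposition~6.12]{DL}, whose proof relied on the earlier
classification, and shows that $2\times2$ matrices already decide the
matter.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa_\cS^c=1$.
\item[(ii)] $\cS\otimes\fM_2$ is $1$-hyperreflexive.
\item[(iii)] $\cS$ has the form of Theorem~$\ref{T:main}(4)$ with every
$\cS_j$ a nest bimodule $\fX(\cL_j)$.
\end{enumerate}
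\end{cor}

\Prf The form in (iii) is inherited by $\wt\cS$, so (iii) implies (i).
By \eqref{E:cut}, (i) implies (ii), and (ii) implies that $\cS$ is
1-hyperreflexive.

Assume (ii), and consider the linked spaces $\cS_j$ in the proof of
Theorem~\ref{T:main}. Suppose that one of them has two incomparable
ranges. Then there are null pairs $(x,y)$ and $(x',y')$ with
$[x,y']=-[x',y]\ne0$. Replacing the second pair by $(x+tx',y+ty')$ for
a small $t>0$, we may suppose that $\ip{x,x'}\ne0$. Choose
$u,u'\in\bC^2$ independent and not orthogonal. The pairs
$(x\otimes u,y\otimes u)$ and $(x'\otimes u',y'\otimes u')$ are null
for $\cS\otimes\fM_2$. They are not linked, because $uu'^*$ and $u'u^*$
are independent. Their first entries are not orthogonal, which
contradicts Theorem~\ref{T:main}. So every class in the proof of
Proposition~\ref{P:linked} is a singleton, and \eqref{E:rep} gives
$\cS_j=\fX(\cL_j)$. \eop

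\end{document}
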